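\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Fil}{\mathrm{Fil}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\numberwithin{equation}{section}

\title[Darboux coordinates and Lagrangian subvarieties]{On Darboux coordinates and
Lagrangian subvarieties of hyperk\"ahler varieties modulo prime powers}
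\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a symplectic form in characteristic $p$ which is an eigenvector of the
Cartier operator has additive or logarithmic Darboux coordinates in the \'etale topology.
It follows that the analogues of O'Grady's conjecture on Lagrangian coverings and of
Voisin's conjectures on surface decompositions and triangle varieties hold for all
hyperk\"ahler varieties in positive characteristic.

For a complex projective hyperk\"ahler manifold of any deformation type we obtain
algebraic Darboux coordinates modulo $p^m$, for infinitely many primes $p$ and all $m$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A symplectic variety over an algebraically closed field $k$ is a smooth connected variety $X$
of dimension $2n$ with a closed non-degenerate two-form $\sigma$. We call it
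\emph{hyperk\"ahler} if it is projective and $H^0(X,\Omega^2_X)=k\sigma$. Simple connectedness
will not be needed. A subvariety is Lagrangian if it has dimension $n$ and $\sigma$ vanishes on
its smooth locus.

Shinder and Soldatenkov \cite{SS} showed that the hyperplane sections of a general cubic fourfold
define Lagrangian subvarieties of the eightfold of \cite{LLSvS}. Since every twisted cubic
lies in a hyperplane, these subvarieties sweep out the eightfold. This is an instance of the first
of the following three properties.
\begin{itemize}
\item[(L)] \emph{Lagrangian covering.} A general point of $X$ lies on a Lagrangian subvariety.
\item[(S)] \emph{Surface decomposition.} There are smooth projective surfaces $S_1,\dots,S_n$
with regular two-forms $\sigma_i$, a smooth variety $U$, and \'etale maps $f\colon U\to X$ and
$(g_i)\colon U\to\prod S_i$, such that $f^*\sigma=\sum g_i^*\sigma_i$.
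\item[(T)] \emph{Triangle variety.} There is a subvariety of $X^3$ which is Lagrangian for the sum
of the three pullbacks of $\sigma$, dominates each factor, and is generically finite onto its image
under each projection to $X^2$.
\end{itemize}

For complex projective hyperk\"ahler manifolds, (L) was conjectured by O'Grady, see \cite{V1},
and (S) and (T) were conjectured by Voisin \cite{V2}. Voisin verified her conjectures for several
explicit families in \cite{V2}. Lagrangian families in moduli spaces attached to cubic and
Gushel--Mukai fourfolds were constructed in \cite{FGLZ, LLPZ}. These arguments use a geometric
description of $X$, which is not available for a general polarization or an unknown deformation type.

We do not prove the conjectures over $\bbC$. We prove their analogues in every positive
characteristic, and we show that over $\bbC$ they hold to arbitrary $p$-adic precision. There is no
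restriction on the dimension, the polarization or the deformation type. Both results come from an
algebraic version of Darboux's theorem. Let $C$ denote the Cartier operator.

\medskip
{\bf Theorem \ref{thm_Darboux}.}
{\it Let $(X,\sigma)$ be a symplectic variety in characteristic $p>0$. Then $C\sigma=0$ if and only if
$\sigma$ has the form $\sum_{i=1}^n dx_i\wedge dy_i$ \'etale locally, and $C\sigma=\sigma$ if and only if
$\sigma$ has the form $\sum_{i=1}^n \dlog x_i\wedge \dlog y_i$ \'etale locally.}
\medskip

On a hyperk\"ahler variety $C\sigma$ is a multiple of $\sigma$, so one of the two cases occurs after
rescaling. Nothing similar holds over $\bbC$, where a non-zero regular two-form on a projective
variety never takes either shape on a generically finite cover.

\medskip
{\bf Theorem.}
{\it (1) Every hyperk\"ahler variety in positive characteristic has the properties {\rm (L)}, {\rm (S)} and {\rm (T)}.

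(2) Let $X$ be a complex hyperk\"ahler variety. For infinitely many primes $p$ it has a smooth projective
model $\XX$ over $W(\overline{\bbF}_p)$ with a symplectic form $\sigma$, such that for every $m$ one has
$$
\sigma\equiv\sum_{i=1}^n\dlog x_i\wedge\dlog y_i \pmod{p^m}
$$
on an \'etale neighbourhood of any point of the special fibre. The equations in
{\rm (L)}, {\rm (S)} and {\rm (T)} can be solved on $\XX$ modulo $p^m$.}
\begin{proof} See Proposition \ref{prop_LST} and Theorem \ref{thm_padic}.
\end{proof}

The closest earlier results concern truncated polynomial algebras. Symplectic forms on such algebras
were classified in the theory of modular Lie algebras, see \cite{Sk}, and Bezrukavnikov and Kaledin
\cite{BK} used the normal form of exact ones to trivialize Frobenius neighbourhoods in the flat topology.
Our observation is that the scheme of Darboux charts is smooth when the $p$-th powers of the
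coordinates are left free. This allows us to pass to the \'etale topology and to produce algebraic
subvarieties. The successive corrections of coordinates are a version of Moser's method \cite{Mo}.
In the $p$-adic part we use Dwork's operator $\psi$ and the unit-root quotient of de Rham cohomology,
as in \cite{K3, BV}.

What separates these results from the complex conjectures is a bound on degrees. The proofs give
no bound independent of $p$ or $m$, and the correspondences that we construct need not lift to
characteristic zero. We also make no assertion about rational equivalence of points on our subvarieties.

\section{Darboux coordinates in positive characteristic}

\subsection{Closed forms and the Frobenius map}\label{sec_forms}

In this section $k$ has characteristic $p>0$. On a smooth variety over $k$ the Cartier operator is a
$p^{-1}$-linear map from closed forms to forms. Its kernel is the sheaf of exact forms. It is compatible
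with products and pullbacks, and it fixes $\dlog x=dx/x$. We refer to \cite[\S 7]{K1} for these facts.

Let $\Spec A$ be a smooth affine variety of dimension $N=2n$, with a closed point $o$ and \'etale
coordinates $t_1,\dots,t_N$ vanishing at $o$. Let $B=A^p$ be the subring of $p$-th powers, and put $S=\Spec B$.
The monomials $t^I$ with $0\le I_j<p$ form a basis of $A$ over $B$. For a $B$-algebra $T$ we put
$A_T=A\otimes_BT$. The $p$-th power of any element of $A_T$ lies in $T$. By forms over $T$ we mean
elements of the complex $\Omega_A^\bullet\otimes_BT$.

For a two-form $\omega=\sum_{i<j}f_{ij}\,dt_i\wedge dt_j$ over $T$, let $c_{ij}(\omega)\in T$ be the
coefficient of $t_i^{p-1}t_j^{p-1}$ in $f_{ij}$. Our complex is obtained by extension of scalars from the
complex of $\bbF_p$-vector spaces with basis $t^Idt_J$, whose cohomology has the basis
$\bigwedge_{j\in J}t_j^{p-1}dt_j$. Hence the closed and the exact two-forms are represented by vector
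bundles over $S$. The map $(c_{ij})$ from closed forms to $\bbA_S^{N(N-1)/2}$ is surjective, and its kernel is
the bundle $\BB$ of exact forms.

If $T$ is \'etale over $B$, then $A_T$ is \'etale over $A$, we have $T=(A_T)^p$, and for closed $\omega$
\begin{equation}\label{eqn_Cartier}
C\omega=\sum_{i<j}c_{ij}(\omega)^{1/p}\,dt_i\wedge dt_j.
\end{equation}
Let $\NN$ be the subgroup scheme of the bundle of closed two-forms defined by the equations
$$
c_{ij}(\omega)=f_{ij}^p,\qquad i<j.
$$
By (\ref{eqn_Cartier}), its sections over an \'etale $B$-algebra are the closed forms fixed by $C$.

The fibre of $\Spec A\to S$ through $o$ is the spectrum of
$A_o=k[t_1,\dots,t_N]/(t_1^p,\dots,t_N^p)$. We write $\mm$ for the maximal ideal of $A_o$, and
$\BB_o$, $\NN_o$ for the groups of $k$-points of the corresponding fibres.

\begin{lemma}\label{lem_N} The scheme $\NN$ has the following properties:

(1) it is smooth over $S$, and its relative tangent space at any geometric point is the space of exact two-forms;

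(2) for any $B$-algebra $T$ and any units $x,y\in A_T$ we have $\dlog x\wedge\dlog y\in\NN(T)$;

(3) an element of $\NN_o$ with coefficients in $\mm$ is exact.
\end{lemma}
\begin{proof}
{\it (1)} The scheme $\NN$ is the zero fibre of the map $\omega\mapsto(c_{ij}(\omega)-f_{ij}^p)$. The relative
differential of this map is $(c_{ij})$, which is surjective with kernel $\BB$.

{\it (2)} Pairs of units in $A_T$ are represented by an open subscheme of a vector bundle over $S$.
The pairs with the required property form a closed subscheme. This subscheme contains all \'etale local
sections, because $C$ fixes $\dlog x\wedge\dlog y$. Every non-empty open subset of a smooth $S$-scheme has an
\'etale local section, so our closed subscheme is dense. The ambient scheme is reduced, and the claim follows.

{\it (3)} If $f_{ij}\in\mm$, then $f_{ij}^p=0$, and hence all $c_{ij}(\omega)$ vanish.
\end{proof}

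\subsection{The scheme of Darboux charts}

We treat three maps at once. The third one will be needed in Section \ref{sec_padic}, and it depends on
fixed units $z_1,\dots,z_N\in A$ whose differentials form a basis of $\Omega^1_A$:
\begin{align*}
&\text{(a)}\quad \Phi(x,y)=\textstyle\sum_{i=1}^n dx_i\wedge dy_i,\\
&\text{(b)}\quad \Phi(x,y)=\textstyle\sum_{i=1}^n \dlog x_i\wedge \dlog y_i,\\
&\text{(c)}\quad \Phi(u)=\textstyle\sum_{j=1}^N \dlog u_j\wedge \dlog z_j.
\end{align*}
In each case the argument is an $N$-tuple of elements of $A_T$. We require that the entries be units in
(b) and (c), and that their differentials form a basis in (a) and (b). Such tuples are represented by an
open subscheme $P$ of a vector bundle over $S$. Put $Q=\BB$ in case (a), and $Q=\NN$ in the other cases.
By Lemma \ref{lem_N} we get a morphism $\Phi\colon P\to Q$ of smooth $S$-schemes.

Let us modify a tuple by elements $a_1,\dots,a_N$ of a nilpotent ideal. In case (a) we add $a_j$ to the
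$j$-th entry, and in the other cases we multiply this entry by $1+a_j$. The value of $\Phi$ changes by
\begin{equation}\label{eqn_variation}
d\Bigl(\sum_j a_j\theta_j\Bigr)+\rho,
\end{equation}
where $\rho$ belongs to the ideal generated by the forms $a_j\,da_j$ and $da_j\wedge da_l$. The forms $\theta_j$
are $dy_i,-dx_i$ in case (a), they are $\dlog y_i,-\dlog x_i$ in case (b), and they are $\dlog z_j$ in case (c).
In all cases they form a basis of the module of one-forms.

\begin{lemma}\label{lem_smooth}
The morphism $\Phi\colon P\to Q$ is smooth.
\end{lemma}
\begin{proof}
We apply (\ref{eqn_variation}) over the dual numbers, where $\rho=0$. Since the $\theta_j$ form a basis, the image of the
relative differential of $\Phi$ at a geometric point consists of all exact two-forms. This is the relative
tangent space of $Q$. Both schemes are smooth over $S$, so $\Phi$ is smooth.
\end{proof}

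\begin{lemma}\label{lem_fibre}
Let $\omega\in Q_o$. In cases (a) and (b) assume that $\omega$ is non-degenerate. Then $\omega$ is in the image of $\Phi$.
\end{lemma}
\begin{proof}
We first find a tuple $w$ such that $\omega-\Phi(w)$ has coefficients in $\mm$. In cases (a) and (b), choose
linear forms $\xi_i,\eta_i$ in the $t_j$ such that the constant term of $\omega$ is $\sum d\xi_i\wedge d\eta_i$.
We take $w=(\xi_i,\eta_i)$ and $w=(1+\xi_i,1+\eta_i)$ respectively. In case (c) there are linear forms
$\xi_j$ with $\omega\equiv\sum d\xi_j\wedge\dlog z_j$ modulo $\mm$, and we take $w=(1+\xi_j)$.

Suppose now that $\omega-\Phi(w)$ has coefficients in $\mm^r$ for some $r\ge1$. This difference lies in the
group $Q_o$, so it is exact, by definition or by Lemma \ref{lem_N}(3). The algebra $A_o$ is graded and $d$
lowers the degree of coefficients by one. Therefore
$$
\omega-\Phi(w)=d\Bigl(\sum_j a_j\theta_j\Bigr)\quad\text{with}\quad a_j\in\mm^{r+1}.
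$$
Let $w'$ be the modification of $w$ by the $a_j$. It is still a point of $P$. By (\ref{eqn_variation}) the form
$\omega-\Phi(w')=-\rho$ has coefficients in $\mm^{2r}\subset\mm^{r+1}$. The ideal $\mm$ is nilpotent, so the
process ends after finitely many steps.
\end{proof}

\begin{lemma}\label{lem_section}
Let $\omega\in\Omega^2_A$ be a closed form, with $C\omega=0$ in case (a) and $C\omega=\omega$ in cases (b) and (c).
In cases (a) and (b) assume that it is non-degenerate. Then $\omega=\Phi(w)$ for a tuple $w$ of functions on an
\'etale neighbourhood of $o$.
\end{lemma}
\begin{proof}
The form $\omega$ is a section of $Q$ over $S$. Its preimage in $P$ is smooth over $S$ by Lemma \ref{lem_smooth},
and it has a point over the image of $o$ by Lemma \ref{lem_fibre}. Hence it has a section over an \'etale
neighbourhood $\Spec T$ of that point of $S$ \cite[17.16.3]{EGA}. This section is a tuple of functions on
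$\Spec A_T$, which is an \'etale neighbourhood of $o$.
\end{proof}

\begin{thm}\label{thm_Darboux}
Let $(X,\sigma)$ be a symplectic variety in characteristic $p>0$. Then $C\sigma=0$ if and only if
$\sigma$ has the form $\sum_{i=1}^n dx_i\wedge dy_i$ \'etale locally, and $C\sigma=\sigma$ if and only if
$\sigma$ has the form $\sum_{i=1}^n \dlog x_i\wedge \dlog y_i$ \'etale locally.
\end{thm}
\begin{proof}
The conditions are necessary because $C$ commutes with pullbacks. They are sufficient by cases (a) and (b)
of Lemma \ref{lem_section}.
\end{proof}

\subsection{Lagrangian coverings, surface decompositions and triangle varieties}\label{sec_LST}

Let $E$ be an elliptic curve with a non-zero invariant one-form $\eta$. We write points of $E^{2n}$ as $(x,y)$ with
$x,y\in E^n$, and we put $\sigma_E=\sum_i x_i^*\eta\wedge y_i^*\eta$.

\begin{prop}\label{prop_LST}
Let $(X,\sigma)$ be a symplectic variety with $C\sigma\in k\sigma$, for example a hyperk\"ahler variety.
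There are an elliptic curve $E$, a smooth variety $U$, \'etale maps $f\colon U\to X$ and $g\colon U\to E^{2n}$,
and a constant $c\ne0$, such that
\begin{equation}\label{eqn_isogeny}
f^*\sigma=c\,g^*\sigma_E.
\end{equation}
The variety $X$ has the properties {\rm (L)}, {\rm (S)} and {\rm (T)}, and in fact each of its points lies on a Lagrangian subvariety.
\end{prop}
\begin{proof}
If $C\sigma=\lambda\sigma$ with $\lambda\ne0$, then $C$ fixes $\mu\sigma$ whenever $\mu^{p-1}=\lambda^p$. So we may assume
that $C\sigma=\sigma$ or $C\sigma=0$. In the first case take $E$ ordinary, with $C\eta=\eta$, and put $M=\bbG_m^{2n}$.
In the second case take $E$ supersingular, so that $C\eta=0$, and put $M=\bbA^{2n}$.

We apply Theorem \ref{thm_Darboux} to $X$ and to $E^{2n}$. The Darboux coordinates define maps $U_1\to M$ and
$U_2\to M$ from \'etale charts of these varieties. These maps are \'etale, since the forms are non-degenerate.
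Their images are dense open subsets of $M$, so $U_1\times_MU_2$ is not empty. Any connected component $U$ of it
satisfies (\ref{eqn_isogeny}). This gives (S) with $S_i=E\times E$.

The restriction of an \'etale map to a subvariety is unramified, hence generically \'etale over the closure of
its image. So a form vanishes on the smooth locus of this closure as soon as its pullback vanishes on the subvariety.
In a Darboux chart around a given point of $X$, the fibres of $(x_1,\dots,x_n)$ are smooth and Lagrangian.
The closures of the images of their components prove (L) and the last assertion.

For (T) consider the abelian subvariety
$$
T_0=\{(x,y),(x',y'),(x'',y'')\ :\ x=x'=x'',\ y+y'+y''=0\}\subset (E^{2n})^3.
$$
It has dimension $3n$, and it is Lagrangian because $\eta$ is invariant. It surjects onto each factor and embeds
into each product of two factors. In particular it meets the open subset $g(U)^3$. Let $T_1$ be a component of its
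preimage in $U^3$. Then $T_1$ is \'etale over $T_0$, it dominates each factor $U$, and its projections to $U^2$ are
quasi-finite. The closure of its image in $X^3$ is a triangle variety.
\end{proof}

The condition on $C\sigma$ cannot be dropped. Let $E$ be ordinary, let $n\ge2$, and let $\eta_1,\dots,\eta_{2n}$ be the
pullbacks to $E^{2n}$ of a one-form fixed by $C$. Take a non-degenerate form $\sigma=\sum_{i<j} a_{ij}\eta_i\wedge\eta_j$
whose coefficients are linearly independent over $\bbF_p$. By Moore's determinant the forms
$C^r\sigma=\sum a_{ij}^{1/p^r}\eta_i\wedge\eta_j$ span the space of all invariant two-forms. They vanish on any smooth
locally closed subvariety on which $\sigma$ vanishes, so such a subvariety has dimension at most one.

\section{Darboux coordinates modulo powers of $p$}\label{sec_padic}

In this section $p\ge5$, and $W$ is the ring of Witt vectors of $k$.

\subsection{Logarithmic forms}\label{sec_log}

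Let $R$ be the $p$-adic completion of a smooth $W$-algebra with \'etale coordinates $t_1,\dots,t_N$, which we now
take to be units. We write $\Omega^q$ for the module of continuous $q$-forms. It is free over $R$, with basis
$\dlog t_J=\bigwedge_{j\in J}\dlog t_j$. Let $\phi$ be the lift of Frobenius which extends that of $W$ and satisfies $\phi(t_j)=t_j^p$.
Then $R=\bigoplus\phi(R)\,t^I$, where $0\le I_j<p$. We define additive operators on forms by
$$
F(h\dlog t_J)=\phi(h)\dlog t_J,\qquad
\psi\bigl(\phi(h)\,t^I\dlog t_J\bigr)=\begin{cases}h\dlog t_J,& I=0,\\ 0,& I\ne0.\end{cases}
$$
Thus $F=p^{-q}\phi^*$ on $\Omega^q$. Applying the derivations $t_j\partial/\partial t_j$ to $\phi(h)t^I$, we find
\begin{equation}\label{eqn_Fpsi}
\psi F=\mathrm{id},\qquad dF=pFd,\qquad \psi d=p\,d\psi.
\end{equation}
Both operators preserve closed forms, since there is no $p$-torsion. Modulo $p$, the components of a closed form
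with $I\ne0$ are exact, so $\psi$ reduces to the Cartier operator on closed forms.

An \'etale $R/p$-algebra lifts uniquely to a complete $R$-algebra of the same kind, and $F$ and $\psi$ extend to it.
This is what we mean by an \'etale neighbourhood in this subsection.

Let $D\subset\Omega^2$ be the $p$-adic closure of $d\Omega^1$. It is a $W$-submodule, and $\psi(D)\subset pD$ by
(\ref{eqn_Fpsi}). We call a closed two-form $\omega$ \emph{logarithmic} if $F\omega-\omega\in D$.

\begin{lemma}\label{lem_Pi}
(1) For any units $x,y\in R$ the form $\dlog x\wedge\dlog y$ is logarithmic.

(2) If $\omega$ is logarithmic, then the limit $\Pi\omega=\lim_r\psi^r\omega$ exists. It is closed, it is fixed by $\psi$,
and $\Pi\omega-\omega\in pD$.
\end{lemma}
\begin{proof}
{\it (1)} We have $\phi(x)=x^p\exp(pa)$ and $\phi(y)=y^p\exp(pb)$ with $a,b\in R$. Hence
$F(\dlog x\wedge\dlog y)=(\dlog x+da)\wedge(\dlog y+db)$, which differs from $\dlog x\wedge\dlog y$ by an exact form.

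{\it (2)} Applying $\psi^{r+1}$ to $F\omega-\omega$ we get $\psi^r\omega-\psi^{r+1}\omega\in p^{r+1}D$. All the assertions follow from this.
\end{proof}

\begin{prop}\label{prop_local}
Let $\omega$ be a non-degenerate logarithmic form, and let $m\ge1$. Every closed point of $\Spec R/p$ has an
\'etale neighbourhood with units $x_i,y_i$, such that
$$
\omega\equiv\sum_{i=1}^n\dlog x_i\wedge\dlog y_i\pmod{p^m}.
$$
\end{prop}
\begin{proof}
As before we denote the right hand side by $\Phi(x,y)$. We first match the images of the two forms under $\Pi$, and then
remove the remaining exact form.

{\it Step 1.} We show by induction on $j$ that one can achieve
\begin{equation}\label{eqn_step1}
\Pi\omega\equiv\Pi\Phi(x,y)\pmod{p^j}.
\end{equation}
By Lemma \ref{lem_Pi} the operator $\Pi$ does not change the reduction of a logarithmic form modulo $p$, and this reduction is
fixed by $C$. So for $j=1$ we can take any lifts of the coordinates given by Theorem \ref{thm_Darboux}.

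Suppose that (\ref{eqn_step1}) holds, and write $\Pi\omega-\Pi\Phi(x,y)=p^j\tau$. The form $\tau$ is closed and fixed by $\psi$,
so its reduction is fixed by $C$. The forms $\dlog x_i$, $\dlog y_i$ are a basis of $\Omega^1$, since $\Phi(x,y)$ is non-degenerate.
By case (c) of Lemma \ref{lem_section}, on a smaller \'etale neighbourhood there are units $u_i,v_i$ such that $\tau$ is congruent modulo $p$ to
$$
\lambda=\sum_i\bigl(\dlog u_i\wedge\dlog y_i+\dlog x_i\wedge\dlog v_i\bigr).
$$
Put $x_i'=x_iu_i^{p^j}$ and $y_i'=y_iv_i^{p^j}$. Then
$$
\Phi(x',y')=\Phi(x,y)+p^j\lambda+p^{2j}\Phi(u,v).
$$
All terms here are logarithmic, and $\Pi\lambda\equiv\lambda\equiv\tau$ modulo $p$. Applying $\Pi$ we obtain
(\ref{eqn_step1}) for $(x',y')$ and $j+1$.

{\it Step 2.} Take $j=m$ in (\ref{eqn_step1}). By Lemma \ref{lem_Pi} the difference $\omega-\Phi(x,y)$ lies in
$pD+p^m\Omega^2$. So for $r=1$ and some one-form $\alpha$ we have
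\begin{equation}\label{eqn_step2}
\omega\equiv\Phi(x,y)+p^r d\alpha\pmod{p^m}.
\end{equation}
Given (\ref{eqn_step2}) with any $r\ge1$, write $\alpha=\sum_i(a_i\dlog y_i-b_i\dlog x_i)$, and put
$x_i'=x_i\exp(p^ra_i)$ and $y_i'=y_i\exp(p^rb_i)$. Then
$$
\Phi(x',y')=\Phi(x,y)+p^rd\alpha+p^{2r}d\Bigl(\sum_i a_i\,db_i\Bigr).
$$
Thus (\ref{eqn_step2}) holds for $(x',y')$ with $2r$ in place of $r$. We repeat this until $r\ge m$.
\end{proof}

\subsection{The symplectic form of an ordinary model}

By an \emph{ordinary model} we mean a smooth projective $W$-scheme $\XX$ with connected fibres, which satisfies the following conditions:
\begin{itemize}
\item all the modules $H^j(\XX,\Omega^i_{\XX/W})$ are free, and $h^{2,0}=h^{0,2}=1$;
\item a generator of $H^0(\XX,\Omega^2_{\XX/W})$ is non-degenerate everywhere;
\item the slopes of Frobenius on the second crystalline cohomology of the special fibre are $0,1,\dots,1,2$.
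\end{itemize}
The Hodge--de Rham spectral sequence of $\XX$ then degenerates. In particular the generator is closed, and
$H=H^2_{\mathrm{dR}}(\XX/W)$ is a free module whose Hodge filtration consists of direct summands. We denote the
crystalline Frobenius of $H$ by $\varphi$.

We need two standard facts. First, the Hodge polygon of $(H,\varphi)$ is given by the Hodge numbers of $\XX$
\cite[\S 8]{BO}, so it coincides with the Newton polygon. By \cite[Theorem 1.6.1]{K2}, and since $k$ is algebraically closed,
$$
H=H_0\oplus H_1\oplus H_2,
$$
where $H_i$ has a basis of vectors $e$ with $\varphi(e)=p^ie$. The summands $H_0$ and $H_2$ have rank one.

Second, for $i\le2$ the divided Frobenius $p^{-i}\varphi\colon\Fil^iH\to H$ comes from a morphism
$\Omega^{\ge i}\to\Omega^\bullet$ in the derived category of sheaves on the $p$-adic completion of $\XX$. On an open subset
with a Frobenius lift $\phi$ this morphism is $p^{-i}\phi^*$, see \cite{FM} and \cite[Chapter I]{Ka}. Consider an affine
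open subset with coordinate ring $R$ as in Section \ref{sec_log}. The restriction of $a\in\Fil^iH$ to it is represented in
$\Omega^{\ge i}$ by a closed two-form $\tilde a$, and
\begin{equation}\label{eqn_divided}
\text{the restriction of }\ p^{-i}\varphi(a)\ \text{ is represented by }\ p^{2-i}F\tilde a.
\end{equation}

\begin{lemma}\label{lem_ordinary}
On an ordinary model there is a generator $\sigma$ of $H^0(\XX,\Omega^2_{\XX/W})$ whose restriction to every such affine open subset is logarithmic.
\end{lemma}
\begin{proof}
We first show that the restrictions of classes in $H_0\oplus H_1$ are represented by elements of $D$.
It is enough to consider the basis vectors. If $\varphi(e)=e$, then $\tilde e-p^2F\tilde e$ is exact by (\ref{eqn_divided}).

Suppose that $\varphi(e)=pe$. The reduction of $\varphi$ modulo $p$ factors through the one-dimensional space
$H/(\Fil^1H+pH)$, and it is non-zero because $H_0\ne0$. Hence $e=a+pb$ with $a\in\Fil^1H$ and $b\in H$.
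Put $\tilde e=\tilde a+p\tilde b$. Since $e=p^{-1}\varphi(a)+\varphi(b)$, it follows from (\ref{eqn_divided}) that
$\tilde e-pF\tilde e$ is exact.

By (\ref{eqn_Fpsi}) the operator $pF$ preserves exact two-forms. Iterating, we see in both cases that $\tilde e$ is
exact modulo every power of $p$. So it belongs to $D$.

Now let $\sigma$ be any generator of $\Fil^2H$, and write $\sigma=\sigma_0+\sigma_1+ce_2$, where $\sigma_i\in H_i$ and $e_2$ is the basis vector of $H_2$.
Since $\varphi(\sigma)\in p^2H$, both $\sigma_0$ and $\sigma_1$ are divisible by $p$. As $\sigma$ is not divisible by $p$,
the coefficient $c$ is a unit, and we rescale $\sigma$ to make $c=1$. Then $p^{-2}\varphi(\sigma)-\sigma$ lies in
$H_0\oplus H_1$. By (\ref{eqn_divided}) its restriction is represented by $F\sigma-\sigma$, which is therefore in $D$.
\end{proof}

\begin{thm}\label{thm_padic}
Let $X$ be a complex hyperk\"ahler variety of dimension $2n$. For infinitely many primes $p$ there are an ordinary model $\XX$ over
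$W=W(\overline{\bbF}_p)$ and an embedding $W\subset\bbC$ with $\XX_\bbC\simeq X$. Any ordinary model carries a symplectic
form $\sigma$ with the following properties for every $m\ge1$.

(1) Every closed point of $\XX$ has an \'etale neighbourhood with units $x_i,y_i$, such that
$\sigma\equiv\sum_{i=1}^n\dlog x_i\wedge\dlog y_i$ modulo $p^m$.

(2) Let $\EE$ be an elliptic curve over $W$ with ordinary reduction. There are a smooth $W$-scheme $\UU$ with non-empty
special fibre, \'etale maps $f\colon\UU\to\XX$ and $g\colon\UU\to\EE^{2n}$, and a unit $c\in W$, such that
$f^*\sigma\equiv c\,g^*\sigma_\EE$ modulo $p^m$.
\end{thm}
\begin{proof}
The models are constructed in Appendix \ref{appendix}, Proposition \ref{prop_models}. On an \'etale neighbourhood in the $p$-adic
completion, part (1) follows from Lemma \ref{lem_ordinary} and Proposition \ref{prop_local}. After shrinking, this neighbourhood
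is the completion of an affine \'etale $\XX$-scheme. We replace $x_i,y_i$ by regular functions on this scheme with the same
reductions modulo $p^m$, and we invert these functions.

The abelian surface $\EE^2$ is also an ordinary model. We apply (1) to it and take the $n$-th power of a chart. Part (2) follows by
forming the fibre product with a chart of $\XX$ over $\bbG_m^{2n}$, as in Proposition \ref{prop_LST}.
\end{proof}

Here $\sigma_\EE$ is formed with a generator of the module of invariant one-forms. Part (2) is the property (S) modulo $p^m$.
The fibres of $(x_1,\dots,x_n)$ in part (1) form an algebraic family of smooth $W$-schemes of relative dimension $n$.
They sweep out a dense subset of $X$, and $\sigma$ is divisible by $p^m$ on each of them. In the same way, the sum of the three
pullbacks of $\sigma$ is divisible by $p^m$ on the preimage in $\UU^3$ of the abelian subscheme $T_0$ from Section \ref{sec_LST}.
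This is the sense in which (L) and (T) hold modulo $p^m$.

\appendix

\section{Existence of ordinary models}\label{appendix}

The argument with traces below was given by Ogus \cite{Og} for abelian varieties and by Bogomolov and Zarhin \cite{BZ} for K3
surfaces. We include it to make clear that it needs no information about the deformation type.

\begin{prop}\label{prop_models}
Let $X$ be a complex hyperk\"ahler variety. For infinitely many primes $p$ there are an ordinary model $\XX$ over
$W=W(\overline{\bbF}_p)$ and an embedding $W\subset\bbC$ with $\XX_\bbC\simeq X$.
\end{prop}
\begin{proof}
We spread $X$ out to a smooth projective scheme with geometrically connected fibres over a subring $\Lambda\subset\bbC$ which is smooth over $\bbZ$.
After localizing, its Hodge cohomology modules are free, and the module of two-forms is generated by a non-degenerate form.
Let $Y$ be the fibre over a point of $\Spec\Lambda$ with values in a number field $L$.

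Put $b=b_2(X)$, choose a prime $\ell>2b$, and let $V=H^2(Y_{\bar L},\bbQ_\ell)$. We enlarge $L$ so that it contains the $\ell$-th
roots of unity and its Galois group acts trivially on the reduction modulo $\ell$ of a stable lattice in $V$.
Let $v$ be a prime of $L$ of degree one and of large residue characteristic $p$. By Deligne's theorem the trace $a_v$ of the
geometric Frobenius on $V$ is an integer with $|a_v|\le bp$. We have $a_v\equiv b$ and $p\equiv1$ modulo $\ell$. So if $p$ divides
$a_v$, then $a_v=bp$.

Suppose that this happens for almost all $v$ of degree one. By Chebotarev's theorem the semisimplification of $V(1)$ is then
trivial. This contradicts the Hodge--Tate decomposition \cite{Fa}, because $h^{2,0}\ne0$. Hence $a_v$ is prime to $p$ for infinitely many $v$.

For such $v$ the crystalline Frobenius has the same characteristic polynomial as the $\ell$-adic one \cite{KM}, so one of its slopes is zero.
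The Newton polygon lies above the Hodge polygon \cite[\S 8]{BO} and $h^{0,2}=1$, so all the other slopes are at least one.
The eigenvalues are permuted by $\alpha\mapsto\bar\alpha=p^2/\alpha$. It follows that the slopes are $0,1,\dots,1,2$.

It remains to lift the point $\Lambda\to\overline{\bbF}_p$ defined by $v$ to an injective homomorphism $\Lambda\to W$. Near this point
$\Lambda$ is \'etale over a polynomial ring $\bbZ[s_1,\dots,s_r]$. Since $W$ is uncountable, we can lift the values of the $s_i$ to
elements of $W$ which are algebraically independent over $\bbQ$. Hensel's lemma extends this choice to $\Lambda$. The extension is injective,
because $\Lambda$ is a domain algebraic over the polynomial ring. Finally, $W$ has the cardinality of the continuum, so the inclusion
$\Lambda\subset\bbC$ extends to an embedding of $W$. The base change of our family to $W$ is the required model.
\end{proof}

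\begin{thebibliography}{LLSvS}

\bibitem[BO]{BO} P.~Berthelot, A.~Ogus, \emph{Notes on crystalline cohomology}, Princeton University Press, 1978.

\bibitem[BV]{BV} F.~Beukers, M.~Vlasenko, \emph{Dwork crystals I}, Int. Math. Res. Not. (2021).

\bibitem[BK]{BK} R.~Bezrukavnikov, D.~Kaledin, \emph{Fedosov quantization in positive characteristic}, J. Amer. Math. Soc. 21 (2008).

\bibitem[BZ]{BZ} F.~Bogomolov, Yu.~Zarhin, \emph{Ordinary reduction of K3 surfaces}, Cent. Eur. J. Math. 7 (2009).

\bibitem[Fa]{Fa} G.~Faltings, \emph{$p$-adic Hodge theory}, J. Amer. Math. Soc. 1 (1988).

\bibitem[FGLZ]{FGLZ} S.~Feyzbakhsh, H.~Guo, Z.~Liu, S.~Zhang, \emph{Lagrangian families of Bridgeland moduli spaces from Gushel--Mukai fourfolds}, preprint (2024).

\bibitem[FM]{FM} J.-M.~Fontaine, W.~Messing, \emph{$p$-adic periods and $p$-adic \'etale cohomology}, Contemp. Math. 67 (1987).

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES 32 (1967).

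\bibitem[Ka]{Ka} K.~Kato, \emph{On $p$-adic vanishing cycles (application of ideas of Fontaine--Messing)}, Adv. Stud. Pure Math. 10 (1987).

\bibitem[K1]{K1} N.~Katz, \emph{Nilpotent connections and the monodromy theorem}, Publ. Math. IH\'ES 39 (1970).

\bibitem[K2]{K2} N.~Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque 63 (1979).

\bibitem[K3]{K3} N.~Katz, \emph{Internal reconstruction of unit-root $F$-crystals via expansion coefficients}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985).

\bibitem[KM]{KM} N.~Katz, W.~Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. 23 (1974).

\bibitem[LLSvS]{LLSvS} C.~Lehn, M.~Lehn, C.~Sorger, D.~van Straten, \emph{Twisted cubics on cubic fourfolds}, J. Reine Angew. Math. 731 (2017).

\bibitem[LLPZ]{LLPZ} C.~Li, Y.~Lin, L.~Pertusi, X.~Zhao, \emph{Higher dimensional moduli spaces on Kuznetsov components of Fano threefolds}, preprint (2024).

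\bibitem[Mo]{Mo} J.~Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965).

\bibitem[Og]{Og} A.~Ogus, \emph{Hodge cycles and crystalline cohomology}, in Lecture Notes in Math. 900, Springer, 1982.

\bibitem[SS]{SS} E.~Shinder, A.~Soldatenkov, \emph{On the geometry of the Lehn--Lehn--Sorger--van Straten eightfold}, Kyoto J. Math. 57 (2017).

\bibitem[Sk]{Sk} S.~Skryabin, \emph{Classification of Hamiltonian forms over divided power algebras}, Math. USSR-Sb. 69 (1991).

\bibitem[V1]{V1} C.~Voisin, \emph{On the Lefschetz standard conjecture for Lagrangian covered hyper-K\"ahler varieties}, Adv. Math. 396 (2022).

\bibitem[V2]{V2} C.~Voisin, \emph{Triangle varieties and surface decomposition of hyper-K\"ahler manifolds}, in Recent developments in algebraic geometry, Cambridge University Press, 2022.

\end{thebibliography}

\end{document}
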